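\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{note}[theorem]{\sc Note}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\m}{\setminus}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\CC}{CC}

\begin{document}

\title[Topological types of hypersurface complements]{The number of topological types of hypersurface complements}
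\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the complements of the complex hypersurfaces of degree $d$ in $\bP^n$, $n\ge2$, with arbitrary singularities, have $\exp\Theta(d^n)$ topological types. The same order of growth holds for the tubular neighbourhoods of all algebraic sets defined in degree $d$ on any projective manifold of dimension $n$.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines how fast the topological classification of complex hypersurface complements grows with the degree. We work in every dimension and put no condition on the singularities.

Let us first recall what is known. By stratification theory \cite{Ve}, the complements $\bP^n\m\{f=0\}$, where $f$ runs over the nonzero forms of degree $d$, fall into a finite number $N(n,d)$ of diffeomorphism types. Zariski's sextics show that the type depends on the position of the singularities, so one cannot count by listing local data. Libgober \cite{Li} has raised the problem of the asymptotic number of equisingular families, in the case of curves. The general theorem of Basu and Vorobjov \cite{BV} bounds the number of homotopy types by $\exp O(d^n\log d)$. The logarithm is typical of B\'ezout counts: there are about $d^n$ coefficients, and the conditions imposed on them have degree polynomial in $d$.

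We show that the logarithm can be removed and that the resulting order is exact. For fixed $n\ge 2$ there are constants $c,C>0$ such that, for large $d$,
\begin{equation}\label{eq:intro}
2^{\,c\,d^n}\ \le\ N(n,d)\ \le\ 2^{\,C\,d^n}.
\end{equation}
Thus the topology of the complement carries a bounded number of bits per coefficient of $f$.

Our setting is in fact more general. The ambient space may be any projective manifold $X$, and the hypersurface may be replaced by any algebraic subset $Z$ defined by equations of degree at most $d$. We count the systems of equations up to deformation without vanishing cycles. Such deformations preserve the isotopy class of a tubular neighbourhood of $Z$, hence the homotopy type of $Z$ and the diffeomorphism type of $X\m Z$.

The proof is by slicing with a flag of pencils. The flag is fixed while $f$ moves, so it does not stay generic, and the axes have arbitrary singularities. In \S\ref{s:pencils} we show that the complement is nevertheless unchanged, provided that the other members of each pencil stay smooth along the axis and that no singular member tends to $\{f=0\}$. The last condition is expressed by derivatives of a discriminant. These vanish to high order at the points which we want to count, and B\'ezout's theorem then yields a binomial coefficient instead of a factorial. We carry out the count on a ramified covering where the Euler characteristic detects all vanishing cycles. This is done in \S\ref{s:main}, together with the lower bound.

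In \S\ref{s:further} we give explicit constants in \eqref{eq:intro} and a bound for families with few parameters. In \S\ref{s:affine} we show that the algebraic subsets of $\bC^n$ defined in degree $d$ have at most $2^{Cd^n}$ homotopy types.

\section{Pencils and equisingular families}\label{s:pencils}

\subsection{Pencils along a fixed flag}\label{ss:flag}

Let $Y\subset\bP^N$ be a connected projective manifold of dimension $m$. Let $g_m,\dots,g_1$ be linear forms and put
\[ Y_m=Y,\qquad Y_{j-1}=Y_j\cap\{g_j=0\}. \]
We assume that each of these intersections is transversal. A linear form $f$ defines a pencil $g_j+sf$ on each $Y_j$, with axis $Y_{j-1}\cap\{f=0\}$. Its singularities for finite $s$ form the set
\[ K_j(f)=\{(y,s)\in Y_j\times\bC \mid y \text{ is a singular zero of } (g_j+sf)_{|Y_j}\}. \]

\begin{definition}
The form $f$ is {\em admissible} if it has no zero on $Y_0$ and if $f(y)\neq0$ for all $(y,s)\in K_j(f)$ and all $j\ge1$.
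\end{definition}

The hypersurface $\{f=0\}$ and the axes may be non-reduced and may have singularities of any dimension.

\begin{proposition}\label{p:trivial}
Let $f_t$, $t\in\bR$, be a $C^\infty$ path of admissible forms. Assume that $|s|$ is bounded on the sets $K_j(f_t)$, uniformly in $t$. Then the manifolds $Y\m\{f_t=0\}$ form a $C^\infty$ trivial family.
\end{proposition}

\begin{proof}
Let $\cU_j=\{(y,t)\in Y_j\times\bR\mid f_t(y)\ne0\}$. We show by induction on $j$ that $\partial_t$ lifts to a complete vector field on $\cU_j$. This is clear for $j=0$. Let $\theta'$ be such a lift on $\cU_{j-1}$.

As in \cite[\S2]{Ti2}, we pass to the total space of the pencil:
\[ \cP=\{(y,s,t)\in Y_j\times\bC\times\bR\mid g_j(y)+sf_t(y)=0\}. \]
The projection $q=(s,t):\cP\to\bC\times\bR$ is proper. Let $\cA=\cP\cap\{f_t(y)=0\}$ and let $K\subset\cP$ be the union of the sets $K_j(f_t)\times\{t\}$. These are disjoint closed sets, and $\cP\m\cA$ is identified with $\cU_j$. Outside $K$, the space $\cP$ is a manifold and $q$ is a submersion.

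We first trivialize $\cP$ near $\cA$ in the direction of $s$. Choose a product metric on $Y_j\times\bC$. For each $t$, the orthogonal complements to the fibres of $q$ define a connection over the $s$-plane, outside $K$. The lines $\{y\}\times\bC\times\{t\}$ which make up $\cA$ are horizontal. Hence parallel transport along the segments $[0,s]$ is defined on an open neighbourhood $\Omega$ of $\cA$ in $Y_{j-1}\times\bC\times\bR$. It gives a diffeomorphism $\Psi$ from $\Omega$ onto an open subset $\Omega'$ of $\cP\m K$, which commutes with $q$ and is the identity on $\cA$. We view $\theta'$ as a vector field on $\Omega\m\cA$ with $\theta's=0$.

Choose a closed neighbourhood $\cA'\subset\Omega'$ of $\cA$ in $\cP$. Choose also a closed neighbourhood $K'$ of $K$, disjoint from $\cA'$, on which $s$ is bounded. A partition of unity gives a lift $\theta$ of $\partial_t$ to $\cU_j$ such that
\[ \theta=\Psi_*\theta' \ \text{ on } \cA'\m\cA,\qquad \theta s=0\ \text{ outside } K'. \]

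Suppose that a maximal trajectory of $\theta$ ends in finite time. It then leaves every compact subset of $\cU_j$. Since $K'$ is proper over $\bR$, it eventually stays outside $K'$, so that $s$ becomes constant. Since $q$ is proper, the trajectory accumulates in $\cP$, and only at points of $\cA$. So it eventually stays in $\cA'$. Its image by $\Psi^{-1}$ is a trajectory of $\theta'$ which accumulates outside $\cU_{j-1}$ in finite time. This contradicts the completeness of $\theta'$.
\end{proof}

\subsection{Families without vanishing cycles}\label{ss:equi}

From now on, $X$ is a connected manifold of dimension $n\ge1$, embedded as a closed subvariety of a complex projective space. For $0\le\ell\le n$ we put
\[ W_{d,\ell}=H^0(X,\cO(d))^{\oplus(\ell+1)}. \]
Let $f=(f^0,\dots,f^\ell)\in W_{d,\ell}$ have zero set $Z\subset X$, and let $\rho=\sum\|f^i\|^2$, for the Fubini--Study norm. The {\em tube} of $f$ is $\{\rho\le\eps\}$, where $\eps>0$ is smaller than all positive critical values of $\rho$. It has the homotopy type of $Z$, its complement is diffeomorphic to $X\m Z$, and its isotopy class depends only on $Z$, see \cite{Du}.

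We use the Cayley trick: to $f$ we attach the section $F=\sum y_if^i$ of $\cO(d,1)$ on $P=X\times\bP^\ell$. For an open set $U$, we denote by $\bC_U$ the constant sheaf on $U$ extended by zero.

\begin{definition}\label{d:equi}
Let $W\subset W_{d,\ell}$ be a linear subspace, let $T$ be a smooth connected algebraic curve and let $t\mapsto f_t$ be a morphism $T\to W\m\{0\}$. This family is {\em equisingular} if the sheaf $\bC_{\{F\ne0\}}$ on $P\times T$ has no vanishing cycles for the projection to $T$. The equivalence relation generated by such families divides $W\m\{0\}$ into {\em equisingularity classes}.
\end{definition}

For hypersurfaces ($\ell=0$) with isolated singularities, this is the usual condition that the Milnor numbers be constant.

We refer to \cite{Di} for perverse sheaves. If $F\not\equiv0$ is holomorphic on a connected manifold of dimension $k$, then $\bC_{\{F\neq0\}}[k]$ is perverse. Perversity is preserved by the vanishing cycle functor $\phi_t[-1]$ and by finite direct images, and $\phi_t$ commutes with proper direct images. The characteristic cycle $\CC(\cF)$ depends only on the Euler characteristics of the stalks of $\cF$. We need three further results.

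\smallskip\noindent
{\bf (F1)} \cite[Proposition 2.6]{Ma} If $\cF$ is perverse and $t$ is a holomorphic function, the support of $\phi_t\cF$ is the set of points $z$ such that $t(z)=0$ and $dt(z)$ lies in the support of $\CC(\cF)$.

\smallskip\noindent
{\bf (F2)} \cite[Theorem 3.2]{Gi} The support of $\CC(\bC_{\{F\neq0\}})$ is the set of limits of covectors $s_\nu\, d\log F(z_\nu)$, where $F(z_\nu)\ne0$ and $s_\nu\to0$. (The reference treats the Verdier dual, which has the same characteristic cycle.)

\smallskip\noindent
{\bf (F3)} \cite[\S3]{LMW} On a projective manifold with ample cotangent bundle, every nonzero perverse sheaf has positive Euler characteristic.

\smallskip
The first two have the following standard consequence.

\begin{lemma}\label{l:ineq}
Let $F(p,t)$ be a nonzero holomorphic germ at a point $z$ with $t(z)=0$. If $\phi_t\bC_{\{F\neq0\}}=0$ near $z$, then there is a constant $C$ such that, near $z$,
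\[ |\partial_tF|\le C\,(|F|+|d_pF|). \]
\end{lemma}

\begin{proof}
Otherwise there are points $z_\nu\to z$ at which $|\partial_tF|>\nu(|F|+|d_pF|)$. After moving them slightly, we have $F(z_\nu)\neq0$. Put $s_\nu=(F/\partial_tF)(z_\nu)$. Then $s_\nu\to0$ and $s_\nu\,d\log F(z_\nu)\to dt$. By (F2) and (F1), the point $z$ lies in the support of $\phi_t\bC_{\{F\neq0\}}$, a contradiction.
\end{proof}

\begin{proposition}\label{p:tubes}
The members of an equisingularity class have ambient isotopic tubes.
\end{proposition}

\begin{proof}
It is enough to work near a point $t=0$ of the base of an equisingular family. In a local trivialization on $X$, regard the $f^i$ as functions of $(x,t)$. By Lemma \ref{l:ineq} and the compactness of $\bP^\ell$, we have locally, for all unit vectors $y\in\bC^{\ell+1}$,
\[ \Big|\sum y_i\,\partial_tf^i\Big|\le C\Big(|f|+\Big|\sum y_i\,d_xf^i\Big|\Big). \]
Take $y=\bar f/|f|$ and multiply by $|f|$. Since $\rho$ is the product of $|f|^2$ by a positive smooth function of $x$, and since $X$ is compact, we get for small $t$ and a new constant $C$:
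\begin{equation}\label{eq:rho}
|d_t\rho|\le C\,(\rho+|d_x\rho|).
\end{equation}
The function $\rho$ is real analytic. By \L ojasiewicz's inequality, there are $c>0$ and $\alpha<1$ such that $|d\rho|\ge c\rho^\alpha$ near the compact set $\{\rho=0,\ t=0\}$. There we obtain
\[ c\rho^\alpha\le C\rho+(C+1)|d_x\rho|. \]
So there is $\eps>0$ such that $d_x\rho\neq0$ whenever $0<\rho\le\eps$ and $|t|\le\eps$. For each such $t$, the set $\{\rho(\cdot,t)\le\eps\}$ is a tube of $f_t$. These tubes are ambient isotopic by Ehresmann's theorem.
\end{proof}

\section{The Main Theorem}\label{s:main}

We keep the notations of \S\ref{ss:equi}.

\begin{theorem}\label{t:main}
Let $X$ be a connected projective manifold of dimension $n$, with a fixed projective embedding.
\begin{enumerate}
\item[(a)] There are constants $C$ and $d_0$ such that, for $d\ge d_0$, every linear subspace $W\subset W_{d,\ell}$ has at most $2^{Cd^n}$ equisingularity classes.
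\item[(b)] There is a constant $C$ such that, for all $d\ge1$, the algebraic subsets of $X$ defined by equations of degree at most $d$ have at most $2^{Cd^n}$ tubes up to ambient isotopy. The same bound holds for their homotopy types and for the diffeomorphism types of their complements.
\item[(c)] If $n\ge2$, the reduced hypersurface sections of $X$ of degree $d$ have at least
\[ 2^{(1-o(1))\,d^n/(2^n n!)} \]
pairwise non-homeomorphic complements.
\end{enumerate}
\end{theorem}

\begin{note}\label{n:sharp}
For $n\ge2$, the order $\exp\Theta(d^n)$ is therefore exact for the equisingularity classes of hypersurfaces, for the isotopy classes of tubes, and for the complements up to diffeomorphism or homeomorphism. For homotopy types we prove only the upper bound. We make no claim about the homeomorphism types of the pairs $(X,Z)$.
\end{note}

\begin{note}\label{n:hist}
The closest general result is that of Basu and Vorobjov \cite[\S2]{BV} on semi-algebraic families. Applied to real and imaginary parts, it gives $\exp O(d^n\log d)$ homotopy types in our setting. For nonsingular real plane curves up to isotopy, the order $\exp\Theta(d^2)$ is due to Orevkov and Kharlamov \cite{OK}. Large Zariski multiplets of complex curves were constructed by Degtyarev \cite{De} and by L\"onne and Penegini \cite{LP}.

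Proposition \ref{p:trivial} is related to Tib\u ar's theorem \cite{Ti1} that a family of smooth affine hypersurfaces with constant generic polar numbers is trivial. For the count, it is essential that our flag need not be generic. The topological meaning of the multiplicity of a discriminant is studied in \cite{Pa}, and stratifications of linear systems by the Euler characteristic in \cite{TW}.
\end{note}

\subsection{Counting along the discriminants}\label{ss:count}

We need a variant of the refined B\'ezout theorem \cite[\S12.3]{Fu}.

\begin{lemma}\label{l:bezout}
Let $q_1,\dots,q_k$ be polynomials on $\bC^r$ with $\deg q_i\le a_i$, and let $1\le b_i\le a_i$. Let $E$ be a finite set such that $\mult_xq_i\ge b_i$ for all $x\in E$ and all $i$. Assume that no two points of $E$ lie on the same irreducible component of $\{q_1=\dots=q_k=0\}$. Then
\[ |E|\ \le\ \max_{J\subset\{1,\dots,k\},\ |J|\le r}\ \ \prod_{i\in J}\frac{a_i}{b_i}. \]
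\end{lemma}

\begin{proof}
Put $a_J=\prod_{i\in J}a_i$ and $b_J=\prod_{i\in J}b_i$. We construct effective cycles $C_J$ of dimension $r-|J|$ in $k$ steps, starting from $C_\emptyset=\bC^r$. At step $i$, we keep in each $C_J$ the components on which $q_i$ vanishes identically. We remove the other components, and we let $C_{J\cup\{i\}}$ be the divisor of $q_i$ on the removed cycle.

Taking this divisor multiplies the degree by at most $a_i$. It multiplies the multiplicity at $x\in E$ by at least $b_i$, see \cite[Corollary 12.4]{Fu}. Hence, after each step,
\[ \sum_J\frac{\deg C_J}{a_J}\le1,\qquad \sum_J\frac{\mult_xC_J}{b_J}\ge1\quad\text{for } x\in E. \]
After the last step, each component of each $C_J$ lies in the zero set of all the $q_i$. So it contains at most one point of $E$, and its multiplicity there is at most its degree. Summing over $E$, we get $|E|\le\sum_J\deg C_J/b_J\le\max_Ja_J/b_J$.
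\end{proof}

Let $Y\subsetneq\bP^N$ be a connected projective manifold of dimension $m\ge1$, not contained in a hyperplane. Let $\delta_j$ be the degree of the dual variety of a general linear section of $Y$ of dimension $j$. We put
\[ \delta=\delta_1+\dots+\delta_m,\qquad \nu(Y,r)=\min\Big\{2^\delta,\ (\delta+1)^m\binom{\delta+r}{r}\Big\}. \]

\begin{proposition}\label{p:count}
Let $W$ be an $r$-dimensional space of linear forms on $\bP^N$, and let $E\subset W\m\{0\}$ be a finite set with more than $\nu(Y,r)$ elements. Then there are a smooth connected algebraic curve $T$ and a morphism $T\to W\m\{0\}$, $t\mapsto f_t$, whose image contains two elements of $E$ and such that all the manifolds $Y\m\{f_t=0\}$ are diffeomorphic.
\end{proposition}

\begin{proof}
{\em The flag.} We choose $g_m,\dots,g_1$ successively. Once $Y_j$ is defined, let $\Delta_j$ be a nonzero homogeneous polynomial of degree $\delta_j$, on the space of all linear forms, which vanishes on the dual variety of $Y_j$. If this variety is not a hypersurface, we use the equation of a cone over it. For $f\in E$ put $k_j(f)=\mult_f\Delta_j$. We choose $g_j$ general, so that for every $f\in E$:
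\begin{enumerate}
\item[(i)] $\{g_j=0\}$ is transversal to $Y_j$ and to the manifold of nonsingular zeros of $f_{|Y_j}$;
\item[(ii)] $\Delta_j(f+\lambda g_j)$ has order exactly $k_j(f)$ at $\lambda=0$;
\item[(iii)] $f$ does not vanish identically on any component of $Y_{j-1}$.
\end{enumerate}
Then every $f\in E$ is admissible. Indeed, $f$ has no zero on $Y_0$ by (iii). If $(y,s)\in K_j(f)$ and $f(y)=0$, then $g_j(y)=0$ and $dg_j=-s\,df$ on $T_yY_j$. Since $dg_j\ne0$ there, $y$ is a nonsingular zero of $f_{|Y_j}$ at which (i) fails.

{\em The count.} Write
\[ \Delta_j(f+\lambda g_j)=\sum_{i=0}^{\delta_j}p_{j,i}(f)\,\lambda^i. \]
Up to a constant factor, $p_{j,i}$ is the $i$-th derivative of $\Delta_j$ in the direction $g_j$. So it has degree at most $\delta_j-i$, and multiplicity at least $k_j(f)-i$ at $f\in E$. The same is true of its restriction to $W$. For $k=(k_1,\dots,k_m)$ with $0\le k_j\le\delta_j$, put
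\begin{align*}
E_k&=\{f\in E\mid k_j(f)=k_j \text{ for all } j\},\\
A_k&=\{f\in W\mid p_{j,i}(f)=0 \text{ for all } j \text{ and all } i<k_j\}.
\end{align*}
Then $E_k\subset A_k$. Suppose that no two points of $E_k$ lie on the same irreducible component of $A_k$. Lemma \ref{l:bezout} gives
\[ |E_k|\ \le\ \prod_j\prod_{i<k_j}\frac{\delta_j-i}{k_j-i}\ =\ \prod_j\binom{\delta_j}{k_j}. \]
It also gives $|E_k|\le\binom{\delta+r}r$. Indeed, if $J$ consists of $r_j$ of the polynomials $p_{j,i}$ for each $j$, and $|J|\le r$, then
\[ \frac{a_J}{b_J}\ \le\ \prod_j\frac{\delta_j^{r_j}}{r_j!}\ \le\ \frac{\delta^{|J|}}{|J|!}\ \le\ \binom{\delta+r}r. \]
If this were the case for all $k$, summing would give $|E|\le\nu(Y,r)$. Hence, for some $k$, two elements of $E_k$ lie on the same irreducible component $A$ of $A_k$.

{\em The family.} Let $A^\circ\subset A$ be the open subset where no $p_{j,k_j}$ vanishes. It contains our two elements, by (ii). For $f\in A^\circ$, the polynomial
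\[ \Delta_j(g_j+sf)=\sum_{i\ge k_j}p_{j,i}(f)\,s^{\delta_j-i} \]
has constant degree in $s$, so its roots are locally bounded. It vanishes at $s$ whenever $(y,s)\in K_j(f)$. Therefore the union of the sets $K_j(f)$ is proper over $A^\circ$. It follows that the admissible forms make up a Zariski open subset $B$ of $A^\circ$.

The variety $B$ is irreducible and contains our two elements. Let $T$ be the normalization of an irreducible curve in $B$ through both. Any two points of $T$ are joined by a smooth path which is constant outside a compact interval. Proposition \ref{p:trivial} applies to this path, by the properness just proved.
\end{proof}

Assume that $Y$ contains no line, and put $M=\cO_Y(1)$. Then the dual of each $Y_j$ is a hypersurface, since general contact loci are linear. Its degree is the top Chern number of the bundle of $1$-jets of $M_{|Y_j}$, see \cite[Chapters 1 and 2]{GKZ}. That bundle is the quotient of $(J^1M)_{|Y_j}$ by a trivial bundle, so
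\begin{equation}\label{eq:class}
\delta_j=\int_Y c_j(J^1M)\,c_1(M)^{m-j}.
\end{equation}

\subsection{Proof of Theorem \ref{t:main}(a) and (b)}\label{ss:upper}

Recall that $P=X\times\bP^\ell$, and put $m=n+\ell$.

\begin{lemma}\label{l:cover}
There are a connected projective manifold $Y$, a finite surjective morphism $\pi:Y\to P$ and an integer $d_0$ with the following properties.
\begin{enumerate}
\item[(a)] Every nonzero perverse sheaf on $Y$ has positive Euler characteristic.
\item[(b)] For $d\ge d_0$, the bundle $M_d=\pi^*\cO(d,1)$ is very ample. In the embedding that it defines, $Y$ contains no line and $\delta=O(d^n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be a projective manifold of dimension $m$ with ample cotangent bundle, for instance a compact ball quotient \cite[6.3.36]{La}. Choose finite morphisms $P\to\bP^m$ and $Q\to\bP^m$, and compose one of them with a general automorphism of $\bP^m$. By Kleiman's transversality theorem, the fibre product is smooth of pure dimension $m$. Let $Y$ be one of its components. The projections $\pi_0:Y\to P$ and $Y\to Q$ are finite and surjective. The direct image on $Q$ of a nonzero perverse sheaf is nonzero and perverse, with the same Euler characteristic. So (a) follows from (F3).

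Choose $e$ such that $L=\pi_0^*\cO(e,e)$ is very ample. Let $\pi$ be the composition of $\pi_0$ with the endomorphism of $P$ which raises the coordinates of $\bP^\ell$ to the power $2e$. For $d\ge d_0=2e$, the bundle
\[ M_d=L^{2}\otimes\pi_0^*\cO(d-2e,0) \]
is very ample and has degree at least $2$ on every curve. So \eqref{eq:class} applies, and $\delta_j$ is the integral of a fixed polynomial in $c_1(M_d)$ and in the Chern classes of $Y$. We have $c_1(M_d)=da+b$, where $a,b$ are fixed and $a$ comes from $X$. Since $a^{n+1}=0$, each $\delta_j$ is a polynomial in $d$ of degree at most $n$.
\end{proof}

\begin{lemma}\label{l:euler}
Let $t\mapsto f_t\in W\m\{0\}$ be an algebraic family over a smooth connected curve $T$. If $\chi(Y\m\{\pi^*F_t=0\})$ is constant, then the family is equisingular.
\end{lemma}

\begin{proof}
Let $t$ be a local coordinate centred at a point of $T$, and let $\cF=\bC_{\{\pi^*F\ne0\}}$ on $Y\times T$. By proper base change, $\chi(Y,\phi_t\cF)$ is the difference between the Euler characteristics of the nearby and the special complement. Here we use that $\chi_c=\chi$ for complex varieties. So $\chi(Y,\phi_t\cF)=0$. Since $\phi_t\cF[m]$ is perverse, it vanishes by Lemma \ref{l:cover}(a).

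Hence $\phi_t\pi_*\cF=0$. The trace map shows that $\bC_{\{F\neq0\}}$ is a direct summand of $\pi_*\cF$, so it has no vanishing cycles either.
\end{proof}

Let now $d\ge d_0$ and embed $Y$ by the complete linear system of $M_d$. The injective linear map $f\mapsto\pi^*F$ identifies $W$ with a space of linear forms. By Proposition \ref{p:count} and Lemma \ref{l:euler},
\begin{equation}\label{eq:classes}
\#\{\text{equisingularity classes of } W\}\ \le\ \nu(Y,\dim W)\ \le\ 2^\delta.
\end{equation}
Together with Lemma \ref{l:cover}(b), this proves part (a).

For (b) we may assume $d\ge d_0$. A proper subset of $X$ defined by forms of degree at most $d$ is also defined by forms of degree $d$, and then by $n+1$ general linear combinations of those. It is thus the zero set of a nonzero element of $W_{d,n}$. We conclude by (a) and Proposition \ref{p:tubes}. \qed

\subsection{Proof of Theorem \ref{t:main}(c)}\label{ss:lower}

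Let $h=\lfloor d/2\rfloor$, and assume $h>2n$. Take hyperplanes $H_1,\dots,H_h\subset\bP^n$ in general position. We call {\em vertices} the $\binom hn$ points where $n$ of them meet.

\begin{lemma}\label{l:G}
For any set $S$ of vertices, there is a smooth hypersurface $H_0$ of degree $d-h$ which contains $S$ and no other vertex, and such that the divisor $V_S=H_0\cup H_1\cup\dots\cup H_h$ has normal crossings outside $S$. At each point of $S$, the tangent hyperplanes to its $n+1$ branches are in general position.
\end{lemma}

\begin{proof}
For a vertex $p$, let $q_p$ be the product of the equations of the $h-n$ hyperplanes which miss $p$. Consider the linear system spanned by the forms $q_pu$ of degree $d-h$, where $p$ is any vertex and where $u(p)=0$ if $p\in S$. Note that $\deg u\ge1$. All these forms vanish on $S$.

Let $x\notin S$. There is a vertex $p$ lying on all the $H_i$ through $x$. Then $q_p(x)\neq0$, and we may choose $u$ with $u(x)\ne0$. So the base locus is $S$. At $p\in S$, the forms $q_pu$ generate the maximal ideal. By Bertini's theorem, a general member has the stated properties.
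\end{proof}

Choose a finite linear projection $X\to\bP^n$. After composing it with a general automorphism, it is transversal to all the strata of $V_S$. The preimages of $H_0,\dots,H_h$ are then smooth, and they are connected since $n\ge2$. Let $U_S\subset X$ be the complement of their union, and let $\Lambda_S=H_1(U_S,\bZ)/\text{torsion}$.

The meridians $\gamma_0,\dots,\gamma_h\in\Lambda_S$ satisfy $(d-h)\gamma_0+\gamma_1+\dots+\gamma_h=0$, as one sees on a general curve in $X$. They are sent to the meridians of $V_S$, which generate $H_1(\bP^n\m V_S,\bZ)$ with this single relation. So they span a direct summand $\Lambda\simeq\bZ^h$ of $\Lambda_S$ which does not depend on $S$. For a vertex $p$, put
\[ \gamma_p=\gamma_0+\sum_{i\ge1,\ p\in H_i}\gamma_i. \]
Let $\Gamma\subset\Lambda$ be the set of all vectors $\pm\gamma_i$ and $\pm\gamma_p$. These are primitive and pairwise distinct. Indeed, the expressions of any two of them omit some $\gamma_k$ with $k\ge1$, and the other meridians form a basis of $\Lambda$.

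A character $\tau\in\Hom(\Lambda_S,\bC^*)$ defines a local system $\cL_\tau$ on $U_S$. Let $\Sigma_S$ be the set of those $\tau$ for which
\[ H^*_c(U_S,\cL_\tau)\to H^*(U_S,\cL_\tau) \]
is not an isomorphism. Let $\Gamma_S$ be the set of primitive vectors $\gamma\in\Lambda_S$ such that the subtorus $\{\tau(\gamma)=1\}$ lies in the Zariski closure of $\Sigma_S$. By construction, a homeomorphism $U_S\to U_{S'}$ sends $\Gamma_S$ onto $\Gamma_{S'}$.

\begin{lemma}\label{l:recover}
We have $\Gamma_S\subset\Gamma$, and $\gamma_p\in\Gamma_S$ if and only if $p\in S$.
\end{lemma}

\begin{proof}
We use the local computation familiar from the theory of arrangements, cf.\ \cite{ESV}. Assume that $\tau(\gamma_i)\ne1$ for $0\le i\le h$, and let $\iota:U_S\to X$ be the inclusion. The stalk of the cone of $\iota_!\cL_\tau\to R\iota_*\cL_\tau$ at a point of $X\m U_S$ is the twisted cohomology of the local complement. It vanishes at normal crossing points, so this cone has finite support.

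At a point over $p\in S$, the local complement is homotopy equivalent to $S^1\times U'$. Here the circle has class $\gamma_p$, and $U'$ is the complement of $n+1$ general hyperplanes in $\bP^{n-1}$. Since $\chi(U')=(-1)^{n-1}\neq0$, the stalk is nonzero if and only if $\tau(\gamma_p)=1$.

So, away from the subtori $\{\tau(\gamma_i)=1\}$, the set $\Sigma_S$ is the union of the subtori $\{\tau(\gamma_p)=1\}$ for $p\in S$. The subtorus attached to a primitive vector is irreducible and determines this vector up to sign. The lemma follows.
\end{proof}

Fix $S$. If $U_{S'}$ is homeomorphic to $U_S$, then $\Gamma_{S'}$ is the image of $\Gamma_S$ by a linear map. On the span of $\Gamma_S$, this map is determined by the images of at most $h$ elements of $\Gamma_S$, and these images lie in $\Gamma$. By Lemma \ref{l:recover}, there are at most $|\Gamma|^h$ such sets $S'$. The binary logarithm of the number of homeomorphism types is therefore at least
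\[ \binom hn-h\log_2|\Gamma|\ =\ \binom hn-O(d\log d)\ =\ (1-o(1))\frac{d^n}{2^nn!}. \]
This ends the proof of Theorem \ref{t:main}. \qed

\section{Further results and particular cases}\label{s:further}

\subsection{Explicit constants}

For the diffeomorphism types of hypersurface complements, no covering is needed. Proposition \ref{p:count} shows directly that the complements of all the hyperplane sections of $Y$ have at most $2^\delta$ diffeomorphism types. For Veronese embeddings we obtain the following.

\begin{corollary}\label{c:explicit}
Let $n,d\ge2$. Then $\log_2N(n,d)\le2^{n+1}d^n$. For fixed $n$, we have
\[ 2^{-n}\le\liminf_{d\to\infty}\frac{\log_2N(n,d)}{\binom{n+d}n}\le\limsup_{d\to\infty}\frac{\log_2N(n,d)}{\binom{n+d}n}\le n+3+\log_2n!. \]
The same inequalities hold for homeomorphism types.
\end{corollary}

\begin{proof}
We have $J^1\cO_{\bP^n}(d)\simeq\cO(d-1)^{\oplus(n+1)}$. By \eqref{eq:class},
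\[ \delta_j=\binom{n+1}j(d-1)^jd^{n-j}, \]
so $\delta\le2^{n+1}d^n$. This gives the first claim. For $r=\binom{n+d}n\ge d^n/n!$ we have
\[ \binom{\delta+r}r\le\big(e\,(1+\delta/r)\big)^r\le(2^{n+3}n!)^r, \]
while $\log(\delta+1)^n=O(\log d)$. This gives the upper limit. The lower one is Theorem \ref{t:main}(c).
\end{proof}

\subsection{Families with few parameters}

The second term in the definition of $\nu(Y,r)$ is the better one when $W$ is small. From \eqref{eq:classes}, Lemma \ref{l:cover}(b) and $m\le2n$ we get:

\begin{corollary}
There is a constant $C$, depending only on the embedded manifold $X$, such that for $d\ge d_0$ an $r$-dimensional subspace of $W_{d,\ell}$ has at most
\[ (Cd^n)^{2n}\binom{Cd^n+r}{r} \]
equisingularity classes. \qed
\end{corollary}

\section{Homotopy types of algebraic sets in $\bC^n$}\label{s:affine}

The homotopy type of an affine algebraic set also depends on its behaviour at infinity. We can control this by adding the hyperplane at infinity to the equations.

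\begin{theorem}\label{t:affine}
For each $n$ there is a constant $C$ such that the algebraic subsets of $\bC^n$ defined by any number of polynomials of degree at most $d$ have at most $2^{Cd^n}$ homotopy types.
\end{theorem}

\begin{proof}
Let $X=\bP^n$, let $H=\{x_0=0\}$ be the hyperplane at infinity and let $\ell=n$. Apart from $\bC^n$, each set in question is the affine zero set of some nonzero $f\in W_{d,n}$. We apply Theorem \ref{t:main}(a) to the subspace $W=x_0W_{d,n}$ of $W_{d+1,n}$. It remains to show that, if $x_0f_t$ is an equisingular family, then the homotopy type of $Z_t=\bC^n\cap\{f_t=0\}$ is locally constant. We work near $t=0$, and we let $F$ and $\rho$ be attached to $f_t$.

{\em A logarithmic inequality.} At a point of $P$ lying over $H$, take coordinates $(u,p)$ such that $u$ is an equation of $H$. We claim that, near this point and for small $t$,
\begin{equation}\label{eq:log}
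|\partial_tF|\le C\,(|F|+|u\,\partial_uF|+|d_pF|).
\end{equation}
For $k\ge1$, let $G(w,p,t)=w^kF(w^k,p,t)$ be the pull-back of $uF$ by the covering $u=w^k$. The direct image of $\bC_{\{G\ne0\}}$ is the extension by zero of a local system of rank $k$ on $\{uF\ne0\}$. So its characteristic cycle is $k\cdot\CC(\bC_{\{uF\neq0\}})$. By (F1), it has no vanishing cycles. Since the covering is finite, $\phi_t\bC_{\{G\neq0\}}=0$. We apply Lemma \ref{l:ineq} to $G$ and divide by $|w|^k$. For $u\ne0$ this gives
\[ |\partial_tF|\le C_k\,|u|^{-1/k}\,(|F|+|u\,\partial_uF|+|d_pF|). \]
Consider a holomorphic arc through our point, not contained in $\{u=0\}$. Along it, the order of $\partial_tF$ is at least the order of the ideal $(F,u\partial_uF,\partial_pF)$ minus $\ord(u)/k$. This holds for all $k$, so the last term may be dropped. By the valuative criterion \cite{LT}, for which such arcs suffice, $\partial_tF$ is integral over this ideal. This is \eqref{eq:log}. Away from $H$, Lemma \ref{l:ineq} applies to $F$ directly.

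A Hermitian metric on the bundle $T_{\bP^n}(-\log H)$ defines a complete metric on $\bC^n$. For this metric, $d\log\sigma$ is bounded, where $\sigma=|x_0|^2/\sum|x_i|^2$. By \eqref{eq:log}, the computation in the proof of Proposition \ref{p:tubes} gives \eqref{eq:rho} with $|d_x\rho|$ measured in the new metric.

{\em Comparison of neighbourhoods.} Fix a small $t_1$, which we may assume real and positive, and let $t\in[0,t_1]$. Where $\rho>0$, put
\[ \xi=-\frac{\partial_t\rho}{\rho^2+|\nabla\rho|^2}\,\nabla\rho, \]
the gradient being taken in $x$, for the new metric. By \eqref{eq:rho}, both $|\xi|$ and $(\partial_t+\xi)\log\rho$ are bounded.

Given $\eps>0$, multiply $\xi$ by a smooth function of $\rho$, with values in $[0,1]$, which vanishes near $0$ and equals $1$ for $\rho\ge\eps$. The resulting time-dependent vector field is bounded. Its flow from $0$ to $t_1$ is a diffeomorphism $\Phi$ of $\bC^n$. For $\eta>0$, $R>1$ and $i\ge0$, put
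\[ N_t^i=\{x\in\bC^n\mid\rho(x,t)\le R^i\eps,\ \ \sigma(x)\ge R^{-i}\eta\}. \]
Along the flow, the derivative of $\log\sigma$ is bounded, and so is that of $\log\rho$ as long as $\rho\ge\eps$. These bounds do not depend on $\eps$. Hence there is $R$, independent of $\eps$ and $\eta$, such that
\begin{equation}\label{eq:chain}
\Phi(N^0_0)\subset N^1_{t_1}\subset\Phi(N^2_0)\subset N^3_{t_1}.
\end{equation}

We choose first $\eta$ and then $\eps$ small enough. By semi-algebraic triviality and triangulation \cite[Chapter 9]{BCR}, for $t\in\{0,t_1\}$ and $0\le i\le3$ the inclusions of $Z_t\cap\{\sigma\ge R^{-i}\eta\}$ into $Z_t$ and into $N_t^i$ are homotopy equivalences. So the composition of any two consecutive inclusions in \eqref{eq:chain} is a homotopy equivalence. Then the middle inclusion is one too, and $Z_{t_1}$ is homotopy equivalent to $Z_0$.
\end{proof}

\begin{note}
The invariant used in \S\ref{ss:lower} involves cohomology with compact supports, so it is not a homotopy invariant. We do not know whether the exponent $d^n$ is also optimal for homotopy types.
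\end{note}

\end{document}
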